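\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\large\bf Partition Identities of Arbitrary Modulus\\[2pt]
for Mock Theta Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm\noindent{\bf Abstract.}
Chen, Ji and Liu related Ramanujan's mock theta functions $\phi(-q)$ and
$\psi(-q)$ to partitions into distinct parts with odd smallest part. We
extend their identities to every modulus and every nonzero residue of the
smallest part, with a bound on the largest part and a separate weight for
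each residue class. One involution proves all these identities, and a second
needs no auxiliary infinite product. As a consequence, Ramanujan's two
relations among $f$, $\phi$ and $\psi$ extend to the rank generating
function at every root of unity. We also extend Andrews' partial theta
identity to any number of parameters, and prove a non-modular extension of
the radial limit theorem of Folsom, Ono and Rhoades. The correction term in
our identities is a partial theta series only for modulus two.

\section{Introduction}

Our starting point is Ramanujan's third order mock theta functions
\[
f(q)=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2},\qquad
\phi(q)=\sum_{n\ge0}\frac{q^{n^2}}{(-q^2;q^2)_n},\qquad
\psi(q)=\sum_{n\ge1}\frac{q^{n^2}}{(q;q^2)_n},
\]
and his relations
\begin{equation}\label{ram}
2\phi(-q)-f(q)=f(q)+4\psi(-q)=\frac{(q;q)_\infty}{(-q;q)_\infty^2}.
\end{equation}
Here $0<|q|<1$ and $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$. We write $(a)_n$ when
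the base is $q$, and $(a,b,\ldots)_n$ for $(a)_n(b)_n\cdots$. Watson
\cite{Wat} proved \eqref{ram}, and Andrews \cite{And66} added a parameter.

For a partition $\lambda$, let $|\lambda|$, $\ell(\lambda)$ and $\lambda_1$
be its size, its number of parts and its largest part, with $\lambda_1=0$ for
the empty partition. Let $P_{do}$ be the set of partitions into distinct
parts with odd smallest part. Chen, Ji and Liu
\cite[Theorems 5.3 and 5.4]{CJL} used two involutions to prove
\begin{align}
(-\alpha q)_\infty\sum_{n\ge0}\frac{(-1)^nq^{n^2}}{(-\alpha q^2;q^2)_n}
&=1+\sum_{\nu\in P_{do}}\alpha^{\ell(\nu)}q^{|\nu|}
 +\sum_{k\ge1}(-1)^kq^{k^2},\label{cjl1}\\
(-\alpha)_\infty\sum_{n\ge1}\frac{(-1)^nq^{n^2}}{(-\alpha q;q^2)_n}
&=-\sum_{\nu\in P_{do}}\alpha^{\ell(\nu)}q^{|\nu|}
 +\sum_{k\ge1}(-1)^kq^{k^2}.\label{cjl2}
\end{align}
The case $\alpha=1$ gives their main identities for $\phi(-q)$ and
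$\psi(-q)$, from which they derived \eqref{ram}. X.-C. Liu \cite{Liu} treated
this case by another involution. The case $\alpha=-1$ of \eqref{cjl2} is a
theorem of Bessenrodt and Pak \cite{BP}; see also Berndt, Kim and Yee
\cite{BKY} and Chen and Liu \cite{CL}. As $q$-series identities,
\eqref{cjl1} and \eqref{cjl2} follow from an entry of the lost notebook
\cite[Entry 6.3.1]{AB}, \cite[(8.2)]{Fine}, which Andrews
\cite[Theorem 1]{And81} extended to four parameters. In these formulas the
two denominator parameters correspond to the odd and the even parts.

We replace parity by an arbitrary modulus $m\ge2$. Call a nonempty partition
$\lambda$ an {\it $m$-staircase} if no part is divisible by $m$ and
\[
0<\lambda_i-\lambda_{i+1}\le m\qquad(1\le i\le\ell(\lambda)),
\]
where $\lambda_{\ell(\lambda)+1}=0$. For $1\le s\le m-1$, let $S_{m,s}$ be the
set of $m$-staircases with smallest part $s$. Let $D_{m,s}$ be the set of
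partitions into distinct parts whose smallest part is congruent to $s$ modulo
$m$. Define
\[
\psi_{m,s}(y)=\sum_{\lambda\in S_{m,s}}
\frac{(-1)^{\ell(\lambda)}q^{|\lambda|}}
{\prod_{j\le\lambda_1,\ m\nmid j}(1-yq^j)},\qquad
\theta_{m,s}(q)=\sum_{\lambda\in S_{m,s}}(-1)^{\ell(\lambda)}q^{|\lambda|},
\]
where $j$ runs over positive integers. Since $\sum|q|^{|\lambda|}$ converges,
$\psi_{m,s}$ is meromorphic in $y$, and its poles lie among the points
$q^{-j}$ with $j\geq1$ and $m\nmid j$. Corollary \ref{multi} expresses it as
an $(m-1)$-fold basic hypergeometric series.

\begin{thm}\label{main}
For $m\ge2$ and $1\le s\le m-1$,
\begin{equation}\label{eq:main}
(y)_\infty\,\psi_{m,s}(y)=\theta_{m,s}(q)
-\sum_{\nu\in D_{m,s}}(-y)^{\ell(\nu)}q^{|\nu|}.
\end{equation}
\end{thm}

The $2$-staircases are the partitions $(2k-1,\ldots,3,1)$. So for $m=2$, the
choice $y=-\alpha$ gives \eqref{cjl2}. The choice $y=-\alpha q$ gives
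\eqref{cjl1} after $(-\alpha q)_\infty$ is added to both sides, because
raising every part by one makes an odd smallest part even. In particular,
$\psi_{2,1}(-1)=\psi(-q)$ and $1+\psi_{2,1}(-q)=\phi(-q)$.

For general $m$, the case $y=1$ extends the theorem of Bessenrodt and Pak.
Combining it with the case $y=-1$, we extend \cite[Theorem 1.6]{CJL} as well:
\[
(-q)_\infty\,\psi_{m,s}(-1)
=-\sum_{\nu\in D_{m,s},\ \ell(\nu)\ {\rm odd}}q^{|\nu|}.
\]

What we actually prove is a polynomial identity. Let $z_0=1,z_1,z_2,\ldots$ be
a sequence of period $m$. Put $w_j=z_jq^j$ and
$w(\lambda)=\prod_iw_{\lambda_i}$.

\begin{thm}\label{finite}
For $m\ge2$, $1\le s\le m-1$ and $N\ge0$,
\begin{align}
&\prod_{j=0}^N(1-yw_j)\sum_{\substack{\lambda\in S_{m,s}\\ \lambda_1\le N}}
\frac{(-1)^{\ell(\lambda)}w(\lambda)}
{\prod_{j\le\lambda_1,\ m\nmid j}(1-yw_j)}\notag\\
&\qquad=\sum_{\substack{\lambda\in S_{m,s}\\ \lambda_1\le N}}
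(-1)^{\ell(\lambda)}w(\lambda)
\prod_{\substack{N-\lambda_1<j\le N\\ m\mid j}}(1-yw_j)
-\sum_{\substack{\nu\in D_{m,s}\\ \nu_1\le N}}(-y)^{\ell(\nu)}w(\nu).
\label{eq:finite}
\end{align}
\end{thm}

Theorem \ref{main} follows by taking all $z_j=1$ and letting $N\to\infty$.
This is justified by dominated convergence, since the products on the right
are bounded by $(-|y|;|q|)_\infty$. Already for $m=2$, Theorem \ref{finite}
refines \eqref{cjl1} and \eqref{cjl2}. The closest earlier result for larger
moduli that we know of is due to Chen and Liu \cite[Section 8]{CL}, who met
the staircases with only odd parts. Their identity corresponds to $y=1$,
$N=\infty$ and $m$ even, summed over $s$, with $z_j$ constant for odd $j$ and
zero for even $j$ not divisible by $m$.

To extend \eqref{ram}, let
\[
F(x,y)=\sum_{\mu}x^{\mu_1}y^{\ell(\mu)}q^{|\mu|}
=\sum_{n\ge0}\frac{(xy)^nq^{n^2}}{(xq,yq)_n},\qquad
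C(x,y)=\frac{(q)_\infty}{(xq,yq)_\infty},
\]
where $\mu$ runs over all partitions. Then $F(x,1/x)$ and $C(x,1/x)$ are the
generating functions for the rank and the crank, and $F(-1,-\alpha)$ is
Andrews' function $f(\alpha q;q)$.

\begin{thm}\label{rank}
Let $\zeta^m=1$ and $0\le r<m$. Then
\begin{equation}\label{eq:rank}
F(\zeta,y)-\zeta^rC(\zeta,y)
=(1-\zeta)\sum_{n=0}^{r-1}\frac{\zeta^n}{(yq)_n}
-\frac{\zeta^r(1-yq^r)}{(yq)_r}\sum_{s=1}^{m-1}(1-\zeta^s)\psi_{m,s}(yq^r).
\end{equation}
\end{thm}

For $m=2$ and $\zeta=y=-1$, the cases $r=0$ and $r=1$ are the two relations
\eqref{ram}. Leaving $y$ free gives Andrews' versions. For $\zeta\ne1$ and
$y=1/\zeta$, the right sides of \eqref{eq:rank} are mock theta functions, by
the theorem of Bringmann and Ono \cite{BO} on the rank and the modularity of
the crank product. A different extension of \eqref{ram}, which connects three
values of the rank generating function, was stated by Ramanujan and proved by
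Yesilyurt \cite{Yes}.

The relations \eqref{ram} explain the behavior of $f(q)$ at roots of unity of
even order. Theorem \ref{rank} does the same for $F$.

\begin{thm}\label{radial}
Let $\xi$ be a primitive $K$th root of unity, let $\zeta^K=1$ with
$\zeta\ne1$, and let $0\le r<K$. If $y\ne0$ and
$|\arg(y\xi^r)|<\frac{3\pi}{2K}$, then, as $q\to\xi$ radially,
\begin{equation}\label{eq:radial}
F(\zeta,y)-\zeta^rC(\zeta,y)\longrightarrow
-\frac{1-\zeta}{y^K}\sum_{n=0}^{K-1}\zeta^n(y\xi^{n+1};\xi)_{K-n}.
\end{equation}
The angle $\frac{3\pi}{2K}$ cannot be increased.
\end{thm}

Every $y\ne0$ lies in one of these $K$ sectors. For $y=1/\zeta$ and
$\xi^r=\zeta$ we recover the theorem of Folsom, Ono and Rhoades \cite{FOR},
with another expression for the limit. Zudilin \cite{Zud} gave an elementary
proof of their theorem for $\zeta=-1$ and heuristics for the general case.
Jang and L\"obrich \cite{JL} extended it to other specializations of the
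universal mock theta function $g_3$. Those results concern mock modular
functions. In Theorem \ref{radial} the variable $y$ is free, and no
modularity is used.

One would like the term $\theta_{m,s}$ in \eqref{eq:main} to be a partial
theta series, as it is for $m=2$. Setting $y=1$ shows that no other term can
take its place, as long as the series multiplying $(y)_\infty$ is regular at
$y=1$. The next theorem therefore rules this out.

\begin{thm}\label{growth}
Let $m\ge3$ and $1\le s\le m-1$, and write $\theta_{m,s}(q)=\sum a(n)q^n$.
There is a constant $c>0$ such that $|a(n)|>e^{c\sqrt n}$ for infinitely many
$n$.
\end{thm}

Section 2 contains the involution for Theorem \ref{finite}. Section 3 gives
an involution that avoids the factor $(y)_\infty$, and Section 4 deduces
Theorem \ref{rank}. In Section 5 we extend Andrews' partial theta identity.
Theorems \ref{radial} and \ref{growth} are proved in Section 6.

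\section{An involution for partitions into distinct parts}

The involution splits a part of one partition and passes one of the pieces to
a staircase. This move is modeled on Part II of the involution $\Phi$ and
Part III of the involution $\Psi$ in \cite{CJL}.

Suppose that $\lambda$ is empty or an $m$-staircase, and that $m\nmid u$. Let
$c(\lambda,u)$ be the unique integer $c\equiv u\pmod m$ with
$\lambda_1<c\le\lambda_1+m$. Placing $c$ in front of $\lambda$ produces an
$m$-staircase. In this section and the next, $\mu$ may have parts equal to
zero, and they are counted by $\ell(\mu)$.

\medskip
\noindent{\it Proof of Theorem \ref{finite}.}
Let $V$ be the set of pairs $(\lambda,\mu)$, with all parts at most $N$, of
the following two kinds.
\begin{itemize}
\item[(a)] $\lambda\in S_{m,s}$, the parts of $\mu$ are distinct and
nonnegative, and those not divisible by $m$ exceed $\lambda_1$.
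\item[(b)] $\lambda=\emptyset$ and $\mu\in D_{m,s}$.
\end{itemize}
Give $(\lambda,\mu)$ the weight
$(-1)^{\ell(\lambda)}(-y)^{\ell(\mu)}w(\lambda)w(\mu)$. The pairs of kind (a)
generate the left side of \eqref{eq:finite}, and those of kind (b) generate
the sum over $\nu$.

Let $p$ be the smallest part of $\mu$ divisible by $m$, and let $u$ be the
smallest part not divisible by $m$. Either is $\infty$ if there is no such
part. Let $U$ consist of the pairs with $u=\infty$ and $p+\lambda_1>N$. These
pairs are of kind (a), and they generate the first sum on the right of
\eqref{eq:finite}. It remains to give a sign-reversing involution on
$V\setminus U$. Each pair in this set falls under exactly one of two cases.

\begin{itemize}
\item[(1)] $u<\infty$ and $u\le p+\lambda_1$. Put $c=c(\lambda,u)$. Place $c$
in front of $\lambda$, and replace the part $u$ of $\mu$ by $u-c$.
\item[(2)] $p+\lambda_1<u$ and $p+\lambda_1\le N$. Delete $\lambda_1$ from
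$\lambda$, and replace the part $p$ of $\mu$ by $p+\lambda_1$.
\end{itemize}
Pairs of kind (b) have $u<p$, so they fall under (1). Hence $\lambda$ is
nonempty in (2). We mark the data of the new pair with primes.

In case (1) we have $u>\lambda_1$, so $c\le u$. Thus $u-c$ is a nonnegative
multiple of $m$, and $u-c<u-\lambda_1\le p$. The parts of $\mu'$ are therefore
distinct, and $p'=u-c$. Also $u'>u\ge c$, and $c=s$ if $\lambda$ is empty. So
the new pair is of kind (a). Since $p'+\lambda_1'=u$, which is less than $u'$
and at most $N$, the new pair falls under (2), and (2) restores
$(\lambda,\mu)$.

In case (2) the new part $p+\lambda_1$ is not divisible by $m$ and is less
than $u$. So the parts of $\mu'$ are distinct, and
$u'=p+\lambda_1>\lambda_2=\lambda_1'$. If $\lambda'\neq\emptyset$, the new
pair is of kind (a). If $\lambda=(s)$, then $u'=p+s<p+m\le p'$, so the new
pair is of kind (b). In both situations
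\[
u'\le p+m+\lambda_2\le p'+\lambda_1'.
\]
Hence the new pair falls under (1). As $c(\lambda',u')=\lambda_1$, rule (1)
restores $(\lambda,\mu)$.

The map changes $\ell(\lambda)$ by one and preserves $\ell(\mu)$. It also
preserves $w(\lambda)w(\mu)$, because $w_{p+c}=w_pw_c$ when $m\mid p$. So it
reverses the sign of the weight. \qed

To illustrate, take $m=3$, $s=1$ and $N\ge7$. Eleven pairs in $V$ have total
size $7$. The pair $((4,2,1),\emptyset)$ lies in $U$, and the others are
matched as follows:
\[
\begin{array}{ll}
(\emptyset,(7))\leftrightarrow((1),(6)),&
((2,1),(4))\leftrightarrow((4,2,1),(0)),\\[3pt]
(\emptyset,(6,1))\leftrightarrow((1),(6,0)),&
((1),(4,2))\leftrightarrow((2,1),(4,0)),\\[3pt]
(\emptyset,(4,2,1))\leftrightarrow((1),(4,2,0)).&
\end{array}
\]

\section{An involution for unrestricted partitions}

The involutions of \cite{CJL} prove identities that have first been
multiplied by an infinite product, and the same is true of Section 2. Here we
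prove the undivided series expansion of $\psi_{m,s}$ directly. It equals
\eqref{eq:main} divided by $(y)_\infty$, and its last sum counts ordinary
partitions by the residue of the largest part.

\begin{thm}\label{direct}
For $m\ge2$ and $1\le s\le m-1$,
\begin{equation}\label{eq:direct}
\psi_{m,s}(y)=\frac{\theta_{m,s}(q)}{(y)_\infty}
+\sum_{\substack{n\ge1\\ n\equiv s\ ({\rm mod}\ m)}}\frac{yq^n}{(y)_{n+1}}.
\end{equation}
\end{thm}

\pf By analytic continuation we may assume $|y|<1$. Let $W$ be the set of
pairs $(\lambda,\mu)$, where $\mu$ is a partition into nonnegative parts and
either $\lambda\in S_{m,s}$, or $\lambda=\emptyset$ and
$\mu_1\equiv s\pmod m$. With the weight
$(-1)^{\ell(\lambda)}y^{\ell(\mu)}q^{|\lambda|+|\mu|}$, the set $W$ generates
the right side of \eqref{eq:direct}.

Now let $p$ be the largest part of $\mu$ divisible by $m$, and let $u$ be the
largest part not divisible by $m$. Either is $0$ if there is no such part.
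The pairs in which $u\le\lambda_1$ and no part of $\mu$ is divisible by $m$
generate $\psi_{m,s}(y)$. Every other pair falls under exactly one of two
cases.

\begin{itemize}
\item[(1)] $u>p+\lambda_1$. Put $c=c(\lambda,u)$. Place $c$ in front of
$\lambda$, and replace one copy of $u$ by $u-c$.
\item[(2)] $u\le p+\lambda_1$, and $\mu$ has a part divisible by $m$. Delete
$\lambda_1$ from $\lambda$, and replace one copy of $p$ by $p+\lambda_1$.
\end{itemize}
If $\lambda$ is empty, then $u=\mu_1>p$, so we are in case (1) with $c=s$.

In case (1), $u-c$ is a multiple of $m$ greater than $p-m$. Hence
$p'=u-c\ge p$, and $u'\le u=p'+\lambda_1'$. So the new pair falls under (2),
which restores $(\lambda,\mu)$.

In case (2), we have $u'=p+\lambda_1$ and $p'\le p$, so $u'>p'+\lambda_1'$. If
$\lambda=(s)$, then $u'$ is the largest part of $\mu'$ and is congruent to
$s$. So the new pair always lies in $W$. It falls under (1) with
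$c(\lambda',u')=\lambda_1$, and (1) restores $(\lambda,\mu)$.

This involution preserves $\ell(\mu)$ and $|\lambda|+|\mu|$, and it changes
$\ell(\lambda)$ by one. \qed

For $m=3$ and $s=1$, one of the matches is
\[
((4,2,1),(14,9,9,5,0))\leftrightarrow((5,4,2,1),(9,9,9,5,0)).
\]

\section{Identities for the rank and the crank}

Sorting partitions by their largest part gives
\begin{equation}\label{largest}
F(x,y)=1+\sum_{n\ge1}\frac{x^nyq^n}{(yq)_n}.
\end{equation}
Separating the term $n=1$, we find $F(x,y)=1-x+xF(x,yq)/(1-yq)$. By
iteration, for every $r\ge0$,
\begin{equation}\label{shift}
F(x,y)=(1-x)\sum_{n=0}^{r-1}\frac{x^n}{(yq)_n}+\frac{x^rF(x,yq^r)}{(yq)_r},
\qquad C(x,y)=\frac{C(x,yq^r)}{(yq)_r}.
\end{equation}
Also $F(1,y)=1/(yq)_\infty$, and $F(x,1)=1/(xq)_\infty$ by conjugation.

\medskip
\noindent{\it Proof of Theorem \ref{rank}.}
Put
\[
\Psi(y)=\sum_{s=1}^{m-1}(1-\zeta^s)\psi_{m,s}(y),\qquad
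G=1+\sum_{s=1}^{m-1}(1-\zeta^s)\theta_{m,s}(q).
\]
Multiply \eqref{eq:direct} by $(1-y)(1-\zeta^s)$ and sum over $s$. Since
$1-\zeta^n=0$ when $m\mid n$, equation \eqref{largest} yields
\[
(1-y)\Psi(y)=\frac{G-1}{(yq)_\infty}+F(1,y)-F(\zeta,y)
=\frac{G}{(yq)_\infty}-F(\zeta,y).
\]
The function $\Psi$ is regular at $y=1$. Setting $y=1$ therefore gives
\begin{equation}\label{gauss}
1+\sum_{s=1}^{m-1}(1-\zeta^s)\theta_{m,s}(q)
=\frac{(q)_\infty}{(\zeta q)_\infty}.
\end{equation}
Hence $F(\zeta,y)-C(\zeta,y)=-(1-y)\Psi(y)$, which is the case $r=0$. For
general $r$, replace $y$ by $yq^r$ and apply \eqref{shift}. \qed

For $m=2$, equation \eqref{gauss} is Gauss' identity. It is an input in
\cite{CJL}, whereas here it follows from the involution.

Theorem \ref{rank} shows that subtracting $\zeta^rC$ from $F$ removes the
poles $y=q^{-j}$ with $j\equiv r\pmod m$. Roots of unity are the only values
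for which such a cancellation is possible. Indeed, let $x\ne0$ and
$(xq)_\infty\ne0$. By \eqref{shift} and $F(x,1)=C(x,1)$, the ratio of the
residues of $F$ and $C$ at $y=q^{-j}$ is $x^j$. So a constant multiple of $C$
can cancel two poles of $F$ only if $x$ is a root of unity.

\section{An extension of Andrews' partial theta identity}

The analytic counterpart of our involutions is repeated summation by parts.
This method allows numerator parameters too. For
$\mathbf k=(k_1,\ldots,k_d)$, put $N_i=k_i+\cdots+k_d$ and $N_{d+1}=0$.

\begin{thm}\label{andrews}
Let $d\ge1$ and $|c_i|<|a|$ for $1\le i\le d$. Assume that none of
$a,b_1,\ldots,b_d$, $c_0,\ldots,c_d$, $c_0/a$ has the form $q^{-j}$ with
$j\ge0$. Then
\begin{equation}\label{eq:andrews}
\sum_{n\ge0}\frac{aq^n(c_0,\ldots,c_d)_n}{(a)_{n+1}(b_1,\ldots,b_d)_n}
=\frac{(c_0,\ldots,c_d)_\infty}{(a,b_1,\ldots,b_d)_\infty}
\sum_{\mathbf k\ge0}A(\mathbf k)
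-\sum_{\mathbf k\ge0}A(\mathbf k)
\prod_{i=1}^d\frac{(c_{i-1})_{N_i}}{(b_i)_{N_i}},
\end{equation}
where
\[
A(\mathbf k)=\frac{(q)_{N_1}}{a^{N_1}(c_0/a)_{N_1+1}}
\prod_{i=1}^d\frac{\prod_{j=0}^{k_i-1}(c_i-b_iq^j)}{(q)_{k_i}}.
\]
\end{thm}

For $d=1$, the left side and the first term on the right are those of
Andrews' theorem \cite[Theorem 1]{And81}, up to a common factor and a change
of notation. The last sum is then another form of his remaining term. The
case $d=1$, $c_0=c_1=0$ is the entry of Ramanujan cited in the introduction.

\medskip
\pf Let $\partial h(t)=(h(t)-h(qt))/t$, and put
\[
V_k(t)=\frac{(at)_\infty}{(c_0q^kt)_\infty},\qquad
W_k(t)=\frac{(aqt)_\infty}{(c_0q^kt)_\infty},\qquad
I_k(h)=\sum_{n\ge0}q^nW_k(q^n)h(q^n).
\]
We have $V_k(qt)=W_{k+1}(t)$ and $V_k(qt)-V_k(t)=(a-c_0q^k)\,t\,W_k(t)$. For
$h$ regular at $0$ and at the points $q^n$, summation by parts gives
\[
(a-c_0q^k)I_k(h)=h(0)-V_k(1)h(1)+I_{k+1}(\partial h).
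\]
Apply this $L$ times, starting from
$g(t)=\prod_{i=1}^d(b_it)_\infty/(c_it)_\infty$. The result is
\begin{equation}\label{parts}
I_0(g)=\sum_{k=0}^{L-1}
\frac{\partial^kg(0)-V_k(1)\,\partial^kg(1)}{a^{k+1}(c_0/a)_{k+1}}
+\frac{I_L(\partial^Lg)}{a^L(c_0/a)_L}.
\end{equation}
The operator $\partial$ sends $(bt)_\infty/(ct)_\infty$ to
$(c-b)(bqt)_\infty/(ct)_\infty$. Together with the $q$-Leibniz rule
\[
\partial^k(h_1h_2)(t)=\sum_{j=0}^k\frac{(q)_k}{(q)_j(q)_{k-j}}
(\partial^jh_1)(q^{k-j}t)\,(\partial^{k-j}h_2)(t),
\]
this shows that
\[
\partial^kg(t)=(q)_k\sum_{k_1+\cdots+k_d=k}\ \prod_{i=1}^d
\frac{\prod_{j=0}^{k_i-1}(c_i-b_iq^j)}{(q)_{k_i}}\,
\frac{(b_iq^{N_i}t)_\infty}{(c_iq^{N_{i+1}}t)_\infty}.
\]
Choose $\rho$ with $\max_{1\le i\le d}|c_i|<\rho<|a|$. Each term of this sum
is $O(\rho^k)$, uniformly for $t\in\{0,1,q,q^2,\ldots\}$, and there are
$O(k^{d-1})$ terms. So the remainder in \eqref{parts} tends to zero, and the
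resulting multiple series converge absolutely. Multiplying by
$a(c_0,\ldots,c_d)_\infty/(a,b_1,\ldots,b_d)_\infty$ gives
\eqref{eq:andrews}. \qed

\begin{cor}\label{multi}
Let $e_1<\cdots<e_{m-1}$ be the integers in $(s,s+m]$ that are not divisible
by $m$. Then
\begin{equation}\label{eq:multi}
\psi_{m,s}(y)=-\frac{q^s}{(yq)_s}\sum_{k_1,\ldots,k_{m-1}\ge0}
(-1)^{N_1}(q^m;q^m)_{N_1}\prod_{i=1}^{m-1}
\frac{q^{m\binom{k_i}2+e_ik_i}}{(q^m;q^m)_{k_i}(yq^{e_i};q^m)_{N_i}}.
\end{equation}
\end{cor}

\pf Write $X(y)$ for the right side of \eqref{eq:multi}. We have
\[
(y)_{mn+s+1}=(yq)_s\,(y;q^m)_{n+1}\prod_{i=1}^{m-1}(yq^{e_i};q^m)_n.
\]
Use Theorem \ref{andrews} in base $q^m$, with $d=m-1$, $a=y$, $b_i=yq^{e_i}$
and all $c_i=0$. Then $A(\mathbf k)$ does not depend on $y$, and the last sum
in \eqref{eq:direct} equals $X(y)-X(0)/(y)_\infty$. Hence
\[
\psi_{m,s}(y)-X(y)=\frac{\theta_{m,s}(q)-X(0)}{(y)_\infty}.
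\]
The left side is regular at $y=1$, so both sides vanish. \qed

\section{Behavior near roots of unity}

We need a standard limit involving the dilogarithm
$\Li_2(x)=\sum_{n\ge1}x^n/n^2$.

\begin{lem}\label{dilog}
Let $\xi$ be a primitive $K$th root of unity, $|x|\le1$ and $|\beta|<\pi/2$.
Put $\tau=\epsilon e^{i\beta}$ and $q=\xi e^{-\tau}$. Then
$-\tau\log(xq)_\infty\to K^{-2}\Li_2(x^K)$ as $\epsilon\to0^+$.
\end{lem}

\pf We have $-\tau\log(xq)_\infty=\sum_{n\ge1}\tau x^nq^n/(n(1-q^n))$. The
$n$th term is at most $1/(n^2\cos\beta)$ in absolute value. It tends to
$x^n/n^2$ if $K\mid n$, and to zero otherwise. \qed

\noindent{\it Proof of Theorem \ref{radial}.}
Note that $K\ge2$. Put $q=\xi t$ with $t=e^{-\epsilon}$ and $\epsilon>0$
small, and let
\[
\Delta(y)=F(\zeta,y)-\zeta^rC(\zeta,y),\qquad
\Sigma=\Bigl\{y\ne0:|\arg(y\xi^r)|<\frac{3\pi}{2K}\Bigr\}.
\]
By Theorem \ref{rank} with $m=K$, every pole of $\Delta$ has the form
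$q^{-j}$ with $j\not\equiv r\pmod K$. At such a point
$|\arg(y\xi^r)|\ge2\pi/K$. So $\Delta$ is holomorphic on a neighborhood of
the closure of $\Sigma$.

\smallskip
\noindent{\it Step 1: a bound on the boundary of $\Sigma$.}
On the two boundary rays, $y^K$ is purely imaginary. If $w\ne0$ and $w^K$ is
purely imaginary, then $|\arg w|\ge\pi/(2K)$, and so
\[
|1-w|\ge\sigma\max(1,|w|),\qquad\text{where }\sigma=\sin\frac{\pi}{2K}.
\]
It follows that the derivative of $\log|1-we^{-\eta}|$ with respect to
$\eta\ge0$ is at most $\sigma^{-1}\min(1,|w|)$ in absolute value. Let $v$ lie
on a boundary ray. Comparing $(vq)_K$ factor by factor with
$(v\xi;\xi)_K=1-v^K$, we get
\[
\log|(vq)_K|\ge\tfrac12\log(1+|v|^{2K})
-K^2\sigma^{-1}\epsilon\min(1,|v|).
\]
For small $\epsilon$, the right side is nonnegative whenever $|v|\ge1$. When
$|v|<1$, it is at least $-K^2\sigma^{-1}\epsilon|v|$.

Split $(yq)_n$ into blocks $(vq)_K$ with $v=y,yt^K,yt^{2K},\ldots$, and fewer
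than $K$ remaining factors, each of absolute value at least $\sigma$. Those
values $|v|$ that are less than $1$ have sum at most
$1/(1-t^K)=O(1/\epsilon)$. Hence, on the boundary,
$|(yq)_n|\ge\kappa$ for $0\le n\le\infty$, where $\kappa>0$ depends only on
$K$. By \eqref{largest}, $|F(\zeta,y)|\le1+|y|/(\kappa(1-t))$ there.

Next write $\zeta=\xi^h$ with $0<h<K$, so that $q^h=\zeta t^h$. The
inequality $|1-wt^h|/|1-w|\le(1-|w|t^h)/(1-|w|)$, valid for $|w|<1$, gives
\[
\left|\frac{(q)_\infty}{(\zeta q)_\infty}\right|
=|(q)_h|\prod_{j\ge1}\left|\frac{1-\zeta q^jt^h}{1-\zeta q^j}\right|
\le2^h\prod_{j\ge1}\frac{1-t^{j+h}}{1-t^j}
=\frac{2^h}{(t;t)_h}=O(\epsilon^{-h}).
\]
Altogether, on the boundary of $\Sigma$,
\begin{equation}\label{bound}
\Delta(y)=O\bigl(\epsilon^{-K}(1+|y|)\bigr),
\end{equation}
with a constant depending only on $K$.

\smallskip
\noindent{\it Step 2: the same bound inside $\Sigma$.}
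Fix $q$. On the circle $|y|=t^{-L-1/2}$, where $L$ is a positive integer, we
have
\[
|1-yq^j|\ge\max(1,|y|t^j)\bigl(1-t^{|j-L-1/2|}\bigr).
\]
Thus $|(yq)_n|\ge(t^{1/2};t)_\infty^2\max(1,|y|t)$ for $n\ge1$. By
\eqref{largest}, $\Delta$ is bounded on these circles uniformly in $L$. On
the closure of $\Sigma$ we have $|\arg(y\xi^r)|\le3\pi/4$, and hence
\[
(1+|y|)\cos\tfrac{3\pi}8\le|1+y\xi^r|\le1+|y|.
\]
Apply the maximum principle to $\Delta(y)/(1+y\xi^r)$ on the part of $\Sigma$
inside the circle, and let $L\to\infty$. The values on the arc tend to zero,
so \eqref{bound} holds throughout $\Sigma$.

\smallskip
\noindent{\it Step 3: the limit.}
Since $\zeta^K=1$ and $q^K=t^K$, shifting by $K$ in \eqref{shift} gives
\begin{equation}\label{funct}
(yq)_K\Delta(y)-\Delta(yt^K)
=(1-\zeta)\sum_{n=0}^{K-1}\zeta^n(yq^{n+1})_{K-n}.
\end{equation}
Let $P(y)$ be the value of the right side at $q=\xi$. Suppose that
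$\Delta=O(\epsilon^{-A})$ locally uniformly in $\Sigma$, for some integer
$A\ge0$. By Cauchy's estimate, $\Delta(y)-\Delta(yt^K)=O(\epsilon^{1-A})$.
Since $(yq)_K=1-y^K+O(\epsilon)$, equation \eqref{funct} becomes
\[
-y^K\Delta(y)=P(y)+O(\epsilon^{1-A}),
\]
again locally uniformly. If $A\ge1$, we may therefore replace $A$ by $A-1$.
Starting from $A=K$ we reach $A=0$, and then the last display proves
\eqref{eq:radial}.

\smallskip
\noindent{\it Step 4: the angle is sharp.}
Suppose that $\frac{3\pi}{2K}<\arg(y\xi^r)<\frac{2\pi}K$. Then $\re y^K>0$, so
$\re\Li_2(y^K)>0$ if $|y|$ is small. Lemma \ref{dilog}, with $\beta=0$ and
$x=1,\zeta,y$, gives
\[
\epsilon\log|C(\zeta,y)|\longrightarrow K^{-2}\re\Li_2(y^K)>0.
\]
Choose $0\le r'<K$ with $\xi^{r'-r}=e^{-2\pi i/K}$. Then $y$ lies in the
sector belonging to $r'$, so $F-\zeta^{r'}C$ stays bounded. As $r'-r$ is prime
to $K$, we have $\zeta^{r'}\ne\zeta^r$. Thus $F-\zeta^rC$ is unbounded. \qed

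For instance, with $\zeta=y=-1$, formula \eqref{eq:radial} gives
$f(q)+C(-1,-1)\to4$ as $q\to-1$, and $f(q)-C(-1,-1)\to4i$ as $q\to i$.

\medskip
\noindent{\it Proof of Theorem \ref{growth}.}
Multiply \eqref{gauss} by $\zeta^{-s}$ and sum over the $m$th roots of unity.
This gives
\begin{equation}\label{fourier}
\theta_{m,s}(q)=-\frac1m\sum_{\zeta^m=1}\zeta^{-s}
\frac{(q)_\infty}{(\zeta q)_\infty}.
\end{equation}
Let $q=\exp(-\epsilon e^{i\beta})$ with $|\beta|<\pi/2$. By Lemma \ref{dilog},
\[
\epsilon\log\left|\frac{(q)_\infty}{(\zeta q)_\infty}\right|\longrightarrow
E(\zeta):=\re\Bigl(e^{-i\beta}\bigl(\Li_2(\zeta)-\tfrac{\pi^2}6\bigr)\Bigr).
\]
For $0\le\vartheta<2\pi$, the real part of $\Li_2(e^{i\vartheta})$ is
$\pi^2/6-\vartheta(2\pi-\vartheta)/4$. The imaginary part is positive on
$(0,\pi)$ and negative on $(\pi,2\pi)$. So the numbers $\Li_2(\zeta)$ are
distinct, and the numbers $E(\zeta)$ are distinct for all but finitely many
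$\beta$. Since $m\ge3$, we have $E(e^{2\pi i/m})>0$ when $\beta$ is close to
$\pi/2$. Fix a $\beta$ with both properties. Then one term of \eqref{fourier}
dominates, and $\epsilon\log|\theta_{m,s}(q)|$ has a positive limit.

If the theorem were false, then $a(n)=O(e^{\delta\sqrt n})$ for every
$\delta>0$. Put $\eta=\epsilon\cos\beta$, so that $|q|=e^{-\eta}$. From
$\delta\sqrt n\le n\eta/2+\delta^2/(2\eta)$ we would get
\[
\limsup_{\epsilon\to0^+}\ \epsilon\log|\theta_{m,s}(q)|
\le\frac{\delta^2}{2\cos\beta}
\]
for every $\delta>0$, a contradiction. \qed

We end with two things that have not been done here. Theorem \ref{rank} comes
from the involution of Section 3 by a linear combination, a specialization
and a shift, and we do not have a single bijection for it. Theorem
\ref{radial} does not cover roots of unity $\xi$ whose order is not a
multiple of the order of $\zeta$.

\end{document}
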